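\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Which tachyonic universes survive the Big Brake?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat Friedmann universe driven by a tachyon field is known to cross the Big Brake and recollapse. We study this crossing with no symmetry, for an arbitrary analytic potential. With the field as a clock, the Einstein equations are regular where the pressure diverges. We prove that an analytic solution continues through a hypersurface of infinite pressure, as a weak solution with $C^1$ metric, \textit{if and only if the hypersurface is maximal}. If the closed spatial sections carry a metric of positive scalar curvature, inhomogeneous crossings exist. For every other closed topology, the flat Friedmann universe is the \textit{only} solution analytic in field time that passes from expansion to contraction. On a torus, every sufficiently small analytic perturbation that is not itself Friedmann reaches a singularity which no such weak solution can cross. For the trigonometric potential we also prove that the surviving universe ends in a Big Crunch, and we bound its remaining lifetime.
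\end{abstract}

\maketitle

\section{Introduction}

The search for the origin of cosmic acceleration has brought attention to scalar fields of Born--Infeld type, or tachyons \cite{tach}. Gorini, Kamenshchik, Moschella and Pasquier \cite{GKMP} found that a tachyon with a trigonometric potential can turn into a pseudotachyon of positive pressure and then halt the expansion at a Big Brake. There the scale factor is finite, the energy density and the Hubble parameter vanish, and the pressure is infinite. Such evolutions are compatible with supernova data \cite{obs}.

Geodesics pass through singularities of this kind \cite{FJL}. Keresztes, Gergely, Kamenshchik, Gorini and Polarski \cite{I} (hereafter \textbf{I}) used this fact to continue the flat Friedmann solution through the Big Brake, and followed it to a Big Crunch. Later work on the crossing kept the Friedmann symmetry. With dust, the singularity is reached during expansion and the continuation fails. It can be restored by a jump of the Hubble parameter with a $\delta$-function pressure \cite{paradox}, or by a change of Lagrangian \cite{quasi}. Positive curvature can balance the dust, and the Big Brake then appears numerically as a critical case \cite{closed}. Particles on such backgrounds are studied in \cite{particles}.

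Less is known without symmetry. Linear metric perturbations remain bounded at such singularities \cite{BL}. There are also inhomogeneous asymptotic series with extendible geodesics, for a fluid with no equation of state \cite{BCT}. These results do not decide whether the tachyon field equation can be satisfied on the far side.

Topology should play a role. A regular universe with nonnegative energy density cannot recollapse if its closed sections admit no metric of positive scalar curvature \cite{BT,KS}. The solution of \textbf{I}, placed on a torus, escapes this obstruction by being singular. One may ask how many other solutions escape in the same way.

The aim of this paper is to answer both questions. We find the exact condition for a crossing, and we show that, among solutions analytic in field time, the universe of \textbf{I} is the only one to escape the topological obstruction.

In Section II we write the field equations in a regular form. Section III gives the crossing criterion (Result A). Section IV contains the topological classification (Result B), the instability of the crossing on a torus (Result C), and the fate of the Friedmann solution. We set $c=8\pi G/3=1$.

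\section{Tachyon cosmology without symmetry}

Let $X=-g^{\mu\nu}T_{,\mu}T_{,\nu}>0$. The tachyon and pseudotachyon Lagrangians are
\begin{equation}
L=-V(T)\sqrt{1-X},\qquad L=W(T)\sqrt{X-1}.
\end{equation}
Put $F=-V^2$ in the first regime and $F=W^2$ in the second. In both, the field is a perfect fluid with
\begin{equation}
p=F/\rho,\qquad X=1+F/\rho^2 .
\end{equation}
We allow any analytic $F(T)$. A positive constant gives the irrotational anti-Chaplygin gas. The model of \cite{GKMP,I} has
\begin{equation}
F=\Lambda^2\,\frac{(1+k)\cos^2\chi-1}{\sin^4\chi},\qquad
\chi=\pi-\tfrac32\sqrt{\Lambda(1+k)}\,T. \label{trig}
\end{equation}

We orient $T$ to increase towards the future and use it as time. Matter clocks of this kind are familiar from canonical gravity \cite{clock}. In comoving coordinates,
\begin{equation}
ds^2=-N^2dT^2+h_{ij}dx^idx^j,\qquad N=\frac{\rho}{E},\qquad E=\sqrt{\rho^2+F}. \label{metric}
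\end{equation}
The lines $x=$ const are the flow lines, with unit tangent $n$. Let $K_{ij}$ be the extrinsic curvature of the slices and $\theta=K^i{}_i$ the expansion. Let $D$, $\Delta$, $R_{ij}$ and $R$ refer to $h$. Since $N(\rho+p)=E$, the evolution equations are
\begin{align}
\partial_Th_{ij}&=2NK_{ij}, \label{eh}\\
\partial_TK^i{}_j&=D^iD_jN-N(R^i{}_j+\theta K^i{}_j)+\frac{3(\rho^2-F)}{2E}\,\delta^i_j, \label{eK}\\
\partial_T\rho&=-\theta E, \label{er}
\end{align}
and the constraints are
\begin{equation}
\mathcal C\equiv R+\theta^2-|K|^2-6\rho=0,\qquad
\mathcal M_j\equiv D_iK^i{}_j-D_j\theta=0. \label{con}
\end{equation}
The Euler equation $(\rho+p)D_i\ln N=-D_ip$ holds identically. Together with (\ref{er}) it expresses energy-momentum conservation, which is equivalent to the tachyon equation.

These equations are analytic wherever $E>0$, as we always assume. This includes the passage from tachyon to pseudotachyon ($F=0$, $\rho>0$) and the points of infinite pressure ($\rho=0$, $F>0$). The equations even make sense for $\rho<0$, where they no longer describe the physical field.

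With $\partial_ih_{jk}$ and $\partial_i\rho$ as extra unknowns, (\ref{eh})--(\ref{er}) form a first-order quasilinear system. By the Cauchy--Kovalevskaya theorem, analytic data on a slice have a unique local analytic development. The Bianchi identities give
\begin{align*}
\partial_T\mathcal C&=-2N\theta\,\mathcal C+2ND^i\mathcal M_i+4\mathcal M_iD^iN,\\
\partial_T\mathcal M_i&=-N\theta\mathcal M_i+\tfrac12ND_i\mathcal C+\mathcal C D_iN,
\end{align*}
so the constraints propagate, also through $N=0$.

By an \textit{analytic solution} we mean a solution of (\ref{eh})--(\ref{con}) that is analytic in $(T,x)$. This is the natural class for the initial value problem, because the squared sound speed $-F/\rho^2$ of the pseudotachyon is negative.

For a flat Friedmann universe, $\rho=H^2$ and the system reduces to
\begin{equation}
\frac{dH}{dT}=-\frac32\sqrt{H^4+F},\qquad \frac{dt}{dT}=N. \label{fried}
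\end{equation}
The Big Brake is a simple zero $T_B$ of $H$, so the solution continues uniquely through it. Near this zero, $t-t_B\simeq\frac34W(T_B)(T-T_B)^3$, in agreement with the asymptotics of \textbf{I}.

\section{The Big Brake singularity}

\subsection{What it means to cross}

In the pseudotachyon regime define
\begin{equation}
j=-\frac{\nabla T}{\sqrt{X-1}}=\frac EW\,n,\qquad |j|^2\equiv-g(j,j)=1+\frac{\rho^2}{W^2}\geq1 .
\end{equation}
The tachyon equation then reads
\begin{equation}
\nabla\cdot j=-\frac{W_{,T}}{W}\sqrt{|j|^2-1}. \label{div}
\end{equation}

Near a singular point, a \textit{weak solution} consists of a $C^1$ metric and a continuous field $T\in W^{1,1}_{\rm loc}$ with the following properties:
\begin{itemize}
\item $X>1$ and $j$ is future directed, almost everywhere;
\item $j$ and the energy-momentum tensor are locally integrable;
\item the Einstein equations and (\ref{div}) hold as distributions.
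\end{itemize}
A $C^1$ metric has continuous Christoffel symbols, the property on which the geodesic argument of \textbf{I} relies. A \textit{weak extension} of a solution is a $C^2$ isometric embedding into a weak solution which preserves $T$. The extension need not be analytic or symmetric.

\medskip
\noindent\textbf{Result A.} \textit{Let an analytic solution have $\rho=0$ on a connected analytic graph $S=\{T=f(x)\}$, with $\rho>0$ just before $S$. The mean curvature of $S$ is $\theta(1+|Df|^2)\ge0$. If it vanishes identically, the solution has a weak extension through $S$. Otherwise $\theta>0$ on a dense open part of $S$, and the flow lines reaching that part have no endpoint in any weak extension.}
\medskip

The sign of $\theta$ follows from (\ref{er}), and the density from analyticity. The other statements are proved in the next two subsections.

\subsection{Crossing at vanishing expansion}

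At a point where $N$ and $dN$ vanish, (\ref{eK}) and (\ref{er}) give
\begin{equation}
\theta=0,\qquad \partial_TK^i{}_j=D^iD_jN-\tfrac32W\delta^i_j,\qquad \partial_T^2N=-\partial_T\theta. \label{zero}
\end{equation}
If this happens along a whole graph, differentiation along it gives, with $f_i=\partial_if$,
\begin{equation}
D_iD_jN=f_if_j\,\partial_T^2N,\qquad\text{hence}\qquad (1+|Df|^2)\,\partial_T^2N=\tfrac92W>0. \label{double}
\end{equation}
This applies when $\theta=0$ on $S$. The zero of $\rho$ is then exactly double, and $\rho>0$ on both sides.

It remains to remove the degeneracy of (\ref{metric}). We show more generally that \textit{an analytic solution with $\rho\geq0$, in which $\rho$ does not vanish identically on any flow line, is a weak solution.}

Near a zero $z$ of $\rho$, solve the linear analytic system
\begin{equation}
\partial_Ty^a=Nw^a,\qquad \partial_Tw^a=D^iN\,\partial_iy^a\qquad(a=0,\dots,3),
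\end{equation}
with $y^0=0$, $w^0=1$, $y^i=x^i$, $w^i=0$ on the slice through $z$. The derivatives of $y^a$ along the frame $(n,\partial_i)$ form the matrix $(w^a,\partial_iy^a)$, which is the identity at $z$.

Along a curve with $y^1,y^2,y^3$ fixed, $dx/dT=O(N)$, and $dy^0/dT$ is $N$ times a positive function. If $N$ vanished on an interval, the curve would there be a flow line, which is excluded. The zeros of $N$ on the curve are therefore isolated and $y^0$ increases strictly. Thus the $y^a$ form a topological chart, with $d^4y$ comparable to $N\,dT\,d^3x$.

The same argument applies after any small linear change of the $y^a$. Hence a function analytic in $(T,x)$ is absolutely continuous along $y$-lines in four independent directions, with derivatives $O(1/N)$. It belongs to $C^0\cap W^{1,1}$ in the new chart, and it is $C^1$ if its derivatives extend continuously.

The frame components of the covariant Hessian of $y^a$ are
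\begin{equation}
(n,n):\ 0,\qquad (n,i):\ \partial_iw^a-K_i{}^j\partial_jy^a,\qquad (i,j):\ D_iD_jy^a-K_{ij}w^a .
\end{equation}
They are analytic in $(T,x)$. So are $g^{ab}=-w^aw^b+h^{ij}\partial_iy^a\partial_jy^b$ and the Christoffel symbols of the chart $y$, which are minus the coordinate components of these Hessians. It follows that $g\in C^1\cap W^{2,1}$, that $T,j\in C^0\cap W^{1,1}$, and that changes between such charts are $C^2$. The pressure is $O(1/N)$ and hence integrable. The field equations hold almost everywhere, and with this regularity they hold as distributions.

\subsection{No crossing at positive expansion}

Let $\theta>0$ at $z=(f(x_0),x_0)$. Suppose that the flow line $x=x_0$ has an endpoint $q$ in a weak extension $\Phi$.

We first determine how $S$ sits in the extension. The vectors $n$ and $e_i=\partial_i\Phi$ obey $\partial_T\Phi=Nn$ and
\begin{equation}
\begin{aligned}
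\nabla_Tn&=(D^iN)e_i,&\nabla_Te_i&=(D_iN)n+NK_i{}^je_j,\\
\nabla_in&=K_i{}^je_j,&\nabla_ie_j&=K_{ij}n+\Gamma^k_{ij}(h)e_k .
\end{aligned} \label{frame}
\end{equation}
All these coefficients are smooth up to $S$. In a chart around $q$, the left-hand sides add terms with continuous Christoffel symbols, contracted with $d\Phi$ and with the frame.

The flow line is causal, so it has finite coordinate length near $q$. Gronwall's inequality then bounds the frame along it. Now integrate (\ref{frame}) away from this line at fixed $f(x)-T$. These are ordinary differential equations with bounded coefficients and bounded initial values. Hence $\Phi$ stays in the chart, and the frame stays bounded, on a one-sided neighborhood of $z$. There $(\Phi,n,e_i)$ is Lipschitz and extends continuously to $S$. By (\ref{frame}) it is then $C^1$ up to $S$.

On $S$ we have $N=0$, $\partial_TN=-\theta$ and $D_iN=\theta f_i$. The map $x\mapsto\Phi(f(x),x)$ has the $C^1$ derivatives $e_i$. Its image, again called $S$, is locally a $C^2$ spacelike hypersurface with normal $n$ and induced metric $h$. By (\ref{frame}) its second fundamental form is
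\begin{equation}
K_{ij}+\theta f_if_j ,
\end{equation}
with trace $\theta(1+|Df|^2)$. (The same calculation applies to the extension built in the preceding subsection.)

In the variables $s=(f(x)-T)^2/2$ and $x$, the map $\Phi$ is $C^1$ up to $s=0$, where $\partial_s\Phi=-\theta n\neq0$. It therefore covers the whole past side of $S$ near $q$. On that side $j$ is continuous up to $S$, and $j=n$ on $S$.

We now show that this flux cannot continue into the future side. Choose coordinates $y^a$ centered at $q$ in which $S$ is a graph $y^0=\psi(y^i)$, and put
\begin{equation}
\tau=y^0-\psi,\qquad \sigma=\tau+\lambda\sum_i(y^i)^2,\qquad \xi=-\frac{\nabla\sigma}{|\nabla\sigma|}.
\end{equation}
The field $\xi$ is $C^1$. For $\lambda=0$, its divergence at $q$ is the mean curvature of $S$, which is positive. Fix $\lambda>0$ so small that, near $q$, $\nabla\cdot\xi\geq\kappa$ and $|\nabla\sigma|\geq c$ for positive constants $\kappa$ and $c$.

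For small $\delta>0$ let $\varphi=\max(\delta-\sigma,0)$. In $\tau\geq0$ it is supported in a small lens around $q$, and $\varphi\le\delta$. Test (\ref{div}) with $\varphi$ times a ramp that rises from $0$ at $\tau=-\varepsilon$ to $1$ at $\tau=0$. As $\varepsilon\to0$, the continuity of $j$ on the past side gives
\begin{equation}
\int_{\tau>0}(j\cdot\nabla\varphi+\varphi\,\nabla\cdot j)=-\int_S\varphi .
\end{equation}
For $\xi$, the divergence theorem and $-g(\xi,n)\geq1$ give
\begin{equation}
\int_{\tau>0}(\xi\cdot\nabla\varphi+\varphi\,\nabla\cdot\xi)\leq-\int_S\varphi .
\end{equation}
Set $b=-g(j,\xi)-1$. The reverse Cauchy--Schwarz inequality gives $1+b\geq|j|\geq1$. In the lens, $(j-\xi)\cdot\nabla\varphi=-|\nabla\sigma|\,b$. Subtracting the two relations, we obtain
\begin{equation}
\int_{\rm lens}(cb+\kappa\varphi)\leq\int_{\rm lens}\varphi\,\nabla\cdot j .
\end{equation}
Since $T$ is continuous, $|W_{,T}/W|\leq C$ near $q$. By (\ref{div}),
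\begin{equation}
\nabla\cdot j\leq C\sqrt{b^2+2b}\leq\frac\kappa2+C'b,\qquad C'=C+\frac{C^2}{\kappa}.
\end{equation}
Therefore
\begin{equation}
\int_{\rm lens}\Big[(c-C'\delta)\,b+\frac\kappa2\,\varphi\Big]\leq0 ,
\end{equation}
which is impossible for $\delta<c/C'$. This proves Result A.

Physically, the conserved density $|j|$ has reached its minimum value on $S$, while a positive mean curvature would dilute it further. The argument uses only (\ref{eh}), (\ref{er}) and regularity in field time before $S$, and only (\ref{div}) after it. It therefore applies also to the Friedmann universe with dust, where it shows that giving up the symmetry does not remove the paradox of \cite{paradox}.

\section{From expansion to contraction}

\subsection{Which universes turn around?}

Let $\Sigma$ be a closed connected 3-manifold. We call \textit{turnaround} an analytic solution on $[T_1,T_2]\times\Sigma$ with $\rho\geq0$, such that $\theta>0$ at $T_1$ and $\theta<0$ at $T_2$. By (\ref{er}), $\rho>0$ on both end slices, so a turnaround is a weak solution by Section III B. Nothing is assumed about the shape of its singular set or about closeness to a Friedmann universe.

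\medskip
\noindent\textbf{Result B.} \textit{If $\Sigma$ admits no metric of positive scalar curvature, every turnaround is a flat Friedmann universe crossing a single Big Brake. In particular there is none unless $\Sigma$ admits a flat metric. If $\Sigma$ admits positive scalar curvature, then for any $T_B$ with $F(T_B)>0$ there are non-Friedmann turnarounds with a Big Brake at $T=T_B$.}
\medskip

The first case includes the torus and all flat or hyperbolic manifolds \cite{SY}. We use the following known facts.
\begin{enumerate}
\item[(i)] In a smooth globally hyperbolic spacetime with compact Cauchy surfaces, suppose a Cauchy surface with $\theta>0$ lies to the past of one with $\theta<0$. Then there is a smooth spacelike graph of zero mean curvature between them. No energy condition is required \cite{Gerhardt}.
\item[(ii)] On a closed manifold with no metric of positive scalar curvature, every metric with $R=0$ is Ricci flat \cite{KW}.
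\item[(iii)] Every closed 3-manifold has a metric of negative scalar curvature \cite{KW}.
\end{enumerate}
The classical argument \cite{BT} applies the Gauss equation to a maximal slice. Here (i) is not available, since the curvature is infinite on $Z=\{\rho=0\}$. We shall apply it to a deformed metric.

Assume that $\Sigma$ admits no positive scalar curvature. On $Z$ the density is minimal, so $dN=0$, $\theta=0$ and $R=|K|^2$. Let $Z_0\subset Z$ be the compact set on which also $K_{ij}=0$.

\textit{First step: every flow line meets $Z_0$.} Suppose not. The projection of $Z_0$ to $\Sigma$ then misses an open ball. Take a Morse function $\psi$ on $\Sigma$ with all its critical points in that ball, and set $\omega=-A-e^{\lambda\psi}$. For large $\lambda$,
\[
-\Delta\omega=e^{\lambda\psi}(\lambda^2|D\psi|^2+\lambda\Delta\psi)>0\quad\text{on }Z_0 .
\]
Outside any neighborhood of $Z_0$, $|K|^2$ has a positive lower bound on $Z$. So for large $A>0$,
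\begin{equation}
-2\Delta\omega-\omega R>0\quad\text{on all of }Z. \label{gain}
\end{equation}
For small $\varepsilon>0$ define
\begin{equation}
N_\varepsilon=N+\varepsilon^2,\qquad
K^\varepsilon_{ij}=e^{\varepsilon\omega}K_{ij},\qquad
h^\varepsilon_{ij}=e^{\varepsilon\omega}\Big(h_{ij}+2\varepsilon^2\int_{T_1}^TK_{ij}\,dT'\Big).
\end{equation}
Then $\partial_Th^\varepsilon=2N_\varepsilon K^\varepsilon$. Thus $g_\varepsilon=-N_\varepsilon^2dT^2+h^\varepsilon$ is a smooth Lorentzian metric whose slices have extrinsic curvature $K^\varepsilon$. For a spatial vector $v$, write its Einstein tensor as
\begin{equation}
\tfrac13G_\varepsilon(n+v,n+v)=\rho_\varepsilon+2J_\varepsilon(v)+P_\varepsilon(v,v), \label{wec}
\end{equation}
where $n$ is now the unit normal of $g_\varepsilon$.

The $3+1$ formulas express $\rho_\varepsilon$, $J_\varepsilon$ and $N_\varepsilon P_\varepsilon$ without division by the lapse. These quantities are therefore smooth in $(\varepsilon,T,x)$ down to $\varepsilon=0$, where they equal $\rho$, $0$ and $(F/E)h$. The mixed components of $K$ change only at order $\varepsilon^2$, so
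\begin{equation}
6\rho_\varepsilon=6\rho+\varepsilon(-2\Delta\omega-\omega R)+O(\varepsilon^2).
\end{equation}

On a fixed neighborhood of $Z$ we have $F>0$, and (\ref{gain}) holds. There $\rho_\varepsilon\geq c\varepsilon$, $2|J_\varepsilon|\leq C\varepsilon$ and $P_\varepsilon\geq c\,h^\varepsilon$, with positive constants independent of $\varepsilon$. Hence (\ref{wec}) is at least
\begin{equation}
c\varepsilon-C\varepsilon|v|+c|v|^2\geq c\varepsilon-\frac{C^2\varepsilon^2}{4c}>0 .
\end{equation}
Outside this neighborhood, (\ref{wec}) converges uniformly for $|v|\leq1$ to $\rho+p|v|^2\geq\min(\rho,E^2/\rho)>0$. So for small $\varepsilon$, $G_\varepsilon(\nu,\nu)>0$ for every timelike $\nu$.

The end slices keep their signs of $\theta$, and (i) gives a maximal graph for $g_\varepsilon$. Let $\nu$ be its unit normal and $\mathcal K$ its second fundamental form. By the Gauss equation its scalar curvature is $|\mathcal K|^2+2G_\varepsilon(\nu,\nu)>0$. This contradicts the assumption on $\Sigma$.

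\textit{Second step: $Z_0$ contains a whole slice.} At each point of $Z$, the density has a zero of some finite order $m$ in $T$. Near that point, $\partial_T^{m-1}\rho=0$ defines an analytic graph. Thus countably many compact pieces of analytic graphs cover $Z$. By the first step and Baire's theorem, $Z_0$ contains an analytic graph $T=f(x)$ over some open ball.

Since $K$ vanishes along this graph, $D_kK^i{}_j=-f_k\partial_TK^i{}_j$ there. Equations (\ref{zero}) and (\ref{double}) give $\partial_TK^i{}_j=f^if_j\partial_T^2N-\frac32W\delta^i_j$. The momentum constraint becomes
\begin{equation}
0=\mathcal M_j=-f_i\,\partial_TK^i{}_j+f_j\,\partial_T\theta=-3Wf_j .
\end{equation}
So $f$ is a constant $T_B$. By analyticity, $\rho$ and $K$ vanish on the entire slice $T=T_B$.

On this slice $R=0$. By (ii) the metric is Ricci flat, and hence flat in three dimensions. These are the Big Brake data of the solution (\ref{fried}). Uniqueness of the analytic development shows that the turnaround is that solution. Since $H$ decreases strictly, it has no other Big Brake.

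\textit{Existence.} Take any analytic pair $(h,K)$ on $\Sigma$ with
\begin{equation}
\theta=0,\qquad D_iK^i{}_j=0,\qquad R=|K|^2, \label{max}
\end{equation}
that is, any maximal \textit{vacuum} initial data set. Prescribe it, with $\rho=0$, at $T=T_B$. The constraints (\ref{con}) hold, and (\ref{zero}) gives $\partial_T\theta=-\frac92W$ and $\partial_T^2\rho=\frac92W^2$ on the slice. On a short interval the development is therefore a turnaround through a Big Brake.

If $\Sigma$ admits positive scalar curvature, use (iii) and the density of analytic metrics to choose analytic metrics with $R>0$ and with $R<0$. On the segment joining them, the lowest eigenvalue of $-8\Delta+R$ passes through zero. The corresponding eigenfunction is positive and analytic, and rescaling by its fourth power gives an analytic metric with $R=0$. This metric is not flat \cite{SY}, so it does not have constant curvature. With $K=0$ it satisfies (\ref{max}). This completes the proof of Result B.

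\subsection{Does a perturbed flat universe survive?}

Consider a flat Friedmann solution on a torus of any size, with a Big Brake at $T_B$. Choose $T_1<T_B<T_2$ with $E>0$ on $[T_1,T_2]$. Since $E=\rho\dot T$ before the brake, the first slice may lie in the tachyon regime, at any time after the last zero of $\dot T$. Let $\|\cdot\|_r$ be the supremum norm of periodic holomorphic functions on $|{\rm Im}\,x|<r$.

\medskip
\noindent\textbf{Result C.} \textit{There are $r,\varepsilon_0>0$ with the following property. Let data at $T_1$ satisfy (\ref{con}) and differ from the Friedmann data by less than $\varepsilon_0$ in $\|\cdot\|_r$. Unless their development is itself flat Friedmann, a nonempty open set of flow lines reaches infinite pressure with $\theta>0$. These lines lie in the globally hyperbolic development of the data, and they have no endpoint in any weak extension of it.}
\medskip

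Such data are plentiful. Take for $h$ any nonflat, sufficiently small trigonometric-polynomial perturbation of the flat metric. Set $K_{ij}=H(T_1)h_{ij}$ and define $\rho$ by $\mathcal C=0$.

We first show that the solution in field time exists up to $T_2$. Let $u$ be the deviation from the background of the unknowns of the first-order system. It obeys $\partial_Tu=\mathcal F(T,u)$ with $\mathcal F(T,0)=0$. The background does not depend on $x$, and $\mathcal F$ is linear in the spatial derivatives. Cauchy's estimates therefore give
\begin{equation}
\|\mathcal F(T,u)-\mathcal F(T,\tilde u)\|_{r'}\leq\frac{C}{r-r'}\|u-\tilde u\|_r,\qquad 0<r-r'\leq1,
\end{equation}
for $\|u\|_r,\|\tilde u\|_r<\eta$. The constants $C$ and $\eta$ are independent of $r$ and of $T\in[T_1,T_2]$.

Under this estimate, the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} solves the equation from any value $u_*$ with $\|u_*\|_r<\eta/2$, with $\|u-u_*\|_{r-1}\leq\|u_*\|_r$. The time step depends only on $C$, as one sees by rescaling $u$ by $\|u_*\|_r$. A fixed number $m$ of steps covers the interval, and
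\begin{equation}
\|u(T)\|_1\leq2^m\|u(T_1)\|_{m+1}.
\end{equation}
Take $r=m+2$, the extra unit controlling the derivatives included in $u$. For small $\varepsilon_0$ the solution then exists on $[T_1,T_2]$ and is as close to the background in $C^2$ as we wish.

The background has $\partial_T\theta=-\frac92E<0$ throughout, and $\partial_T^2\rho>0$ at $T_B$. The perturbed solution therefore has $\partial_T\theta\leq-c<0$, with $\theta>0$ at $T_1$ and $\theta<0$ at $T_2$. Its density is strictly convex in $T$ on a fixed interval around $T_B$, and positive outside that interval.

If $\rho\geq0$ everywhere, the solution is Friedmann by Result B. Otherwise the set $U$ of points $x$ with $\min_T\rho(T,x)<0$ is open and nonempty. By convexity, the first zero $T=f(x)$ over $U$ is simple. So $f$ is analytic, and $\theta>0$ on its graph by (\ref{er}). The spacetime scalar curvature $3(\rho-3p)$ diverges there, and Result A excludes a crossing.

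Finally, these singularities are not hidden behind earlier ones. Let $\mathcal E=\{\rho>0,\ \theta>0\}$, which contains the flow lines in question up to the graph. Along a causal curve $|dx/dT|\leq N$. Since $D\theta$ is small, $d\theta/dT<0$ along the curve. While the curve is in $\mathcal E$,
\begin{equation}
\frac{d\rho}{dT}\leq-\theta E+\frac{|D\rho|}{E}\,\rho\leq C\rho .
\end{equation}
Thus neither $\theta$ nor $\rho$ can reach zero towards the past. Every past-inextendible causal curve from a point of $\mathcal E$ reaches $T=T_1$ inside $\mathcal E$. Hence $\mathcal E$ is a globally hyperbolic development of the data, and Result C follows.

The simplest example is a Bianchi I universe with shear $\sigma_{ij}$. There $\rho=H^2-|\sigma|^2/6$, so the density vanishes before the expansion stops. The effect is quadratic in the shear, which is consistent with the boundedness of linear perturbations \cite{BL}.

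\subsection{From the Big Brake to the Big Crunch}

We now follow the surviving universe for the potential (\ref{trig}) with $0<k<1$. The brake occurs at some $\chi_B\in(0,\arctan\sqrt k)$, and $\chi$ then decreases. \textit{The solution reaches a Big Crunch at $\chi=0$, with $p/\rho\to1/k$. At fixed $k$ and $\Lambda$, the time $\Delta t$ from brake to crunch increases strictly with $\chi_B$, and}
\begin{equation}
\Delta t<\frac{2\,{\rm arsinh}\sqrt k}{3(1+k)\sqrt\Lambda}. \label{bound}
\end{equation}

To see this, put $Y=-H\sin\chi/\sqrt\Lambda$ and $\ell=-\ln\tan(\chi/2)$. Equation (\ref{fried}) becomes
\begin{equation}
\frac{dY}{d\ell}=\sqrt{\cos^2\chi+\frac{Y^4-1}{1+k}}-Y\cos\chi,\qquad
N=\frac{Y^2}{\sqrt{Y^4+(1+k)\cos^2\chi-1}}. \label{Y}
\end{equation}
The constant $Y=1$ is a solution. Ours starts at $Y=0$ with positive slope, so it stays in $(0,1)$ and exists for all later $\ell$.

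As $\ell\to\infty$, the right-hand side tends to a function of $Y$ whose only zeros in $[0,1]$ are $\sqrt k$ and $1$. No other value can be crossed in both directions at late times, or be a limit. So $Y$ converges to one of these two. At $Y=1$ the right-hand side vanishes for every $\ell$, and its $Y$-derivative tends to $(1-k)/(1+k)>0$. This value is repelling, and $Y\to\sqrt k$.

Consequently $\rho\to\infty$ and $p/\rho\to1/k$. Also $d\ln a/d\ell=-2YN/(3\sqrt{1+k})$ has a negative limit, so $a\to0$. The elapsed time is
\begin{equation}
\Delta t=\frac{2}{3\sqrt{\Lambda(1+k)}}\int_0^{\chi_B}N\,d\chi .
\end{equation}
The lapse increases with $Y$, so $N<1/(\sqrt{1+k}\cos\chi)$, which gives (\ref{bound}). Solutions of (\ref{Y}) do not intersect, so a larger $\chi_B$ increases both $Y$ and the range of integration. This proves the monotonicity. The timescale found numerically in \textbf{I} is therefore not an exact invariant: at fixed $k$ and $\Lambda$ it determines the value of the field at the brake.

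\section{Conclusions}

We have extended the Big Brake crossing of \textbf{I} to universes with no symmetry and with any analytic potential. The extendibility of geodesics does not settle the question, because the field equation imposes a further condition: the singular hypersurface must be maximal. Every analytic maximal vacuum data set yields a crossing.

For closed sections, topology then decides the outcome. Manifolds that admit positive scalar curvature support inhomogeneous crossings. Flat manifolds support only the Friedmann one, and all other manifolds support no turnaround at all. On a torus, the recollapse described in \textbf{I} is destroyed by every sufficiently small non-Friedmann analytic perturbation.

These statements have two limitations. The solutions we classify are analytic in field time, although the continuations excluded by Results A and C need not be. Moreover, we keep the Lagrangian fixed and the metric $C^1$, so the prescriptions of \cite{paradox,quasi} are not ruled out. They were introduced to cope with added dust. Result C shows that a step outside the class of weak solutions is already needed for the pure tachyon field, once the flat universe is slightly inhomogeneous or anisotropic.

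\end{document}
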